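\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathsf H}

\begin{document}

\begin{center}
{\LARGE\bf Extending the universal truncation of type IIB\\[3mm] supergravity on Sasaki--Einstein manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the bosonic spectra of all consistent truncations of type IIB supergravity on a compact 5-dimensional Sasaki--Einstein manifold that have finitely many fields and contain the universal ${\cal N}=4$ truncation. We do not assume that the larger truncation is supersymmetric or comes from a $G$-structure, and its ansatz may contain derivatives. The universal spectrum can be enlarged only on $T^{1,1}$ and some of its quotients, and there only by the known Betti multiplet. On every Sasaki--Einstein manifold, however, one can add a vector or tensor multiplet for each horizontally closed primitive $(1,1)$-form, exactly in the universal fields and to first order in the new ones. This extension shows that the non-supersymmetric AdS vacuum is unstable on the circle bundles over the del Pezzo surfaces $dP_5,\ldots,dP_8$.
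\end{abstract}

\section{Introduction}

Much of what is known about holographic gauge theories away from their vacuum has been learned from consistent truncations. They replace the full Kaluza--Klein (KK) tower by a few fields, all of whose solutions lift to ten dimensions. The physics within reach depends on which fields can be kept, so one would like to know how large a truncation can be.

For type IIB supergravity on a general Sasaki--Einstein (SE) manifold $Y$, the largest known model is the one of Cassani, Dall'Agata and Faedo \cite{CDF}, also obtained in whole or in part in \cite{LSZ,GV,STT}. It is an ${\cal N}=4$ gauged supergravity with two vector multiplets, and we call it the universal truncation. It does not see the topology of $Y$. In particular it omits the Betti vectors, which are dual to baryonic currents. On $T^{1,1}$ a third vector multiplet, containing the Betti vector, can be added thanks to the transitive isometry group \cite{CF,Bena}.

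These models are now understood as instances of a general construction: a generalised $G$-structure with constant singlet torsion defines a consistent truncation \cite{Malek,CJPW}. The theories that may arise in this way have been listed algebraically \cite{CJPW,JMPW,JPP}. This condition is a sufficient one, and the lists do not say which manifolds realise them. Necessary conditions have been derived for the gauge fields of isometries, whose stress tensor must not source massive gravitons \cite{DNPW,HMP}. To our knowledge it has remained open whether the universal truncation can be enlarged on any SE manifold other than $T^{1,1}$ and its quotients.

In this paper we answer this question. Throughout, $Y$ is smooth, compact and connected, and we consider the bosonic sector. Let $\mu\geq b_2(Y)$ be the number of independent real primitive $(1,1)$-forms on $Y$ that are closed along the contact distribution. Our first result is an extension valid on every $Y$.
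\begin{quote}\it
The bosonic fields of $\mu$ further ${\cal N}=4$ vector or tensor multiplets can be added to the universal truncation. The ansatz is consistent to all orders in the universal fields and to first order in the new ones.
\end{quote}
Our main result says exactly when one can go beyond first order, with these or with any other KK modes.
\begin{quote}\it
A consistent truncation with finitely many fields that retains the universal modes retains nothing else, unless $Y=T^{1,1}/\Gamma$ with $\Gamma$ preserving the SE structure and the harmonic 2-form. In that case the only other possible spectrum is the one of \cite{CF,Bena}.
\end{quote}
The proof also shows that on all other SE manifolds no finite truncation can retain a Betti vector, whether or not it contains the universal modes.

From a technical point of view, we extend the massive graviton test of \cite{DNPW,HMP} to all bosonic fields by evaluating cubic couplings on waves of high frequency. This makes the test insensitive to local field redefinitions. It forces the internal wavefunctions to have constant pointwise products and to close under the algebraic operations of ungauged maximal supergravity. These properties are built into the $G$-structure construction, and here they are shown to be necessary. What remains is a rigidity problem on $Y$, which we solve with two integral identities.

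The first-order extension has a consequence for the second AdS vacuum of the universal model, the non-supersymmetric solution of Romans \cite{Romans}. It is known to be unstable for $Y=S^5$, and the general case was left open in \cite{CDF}. We find a tachyon below the Breitenlohner--Freedman (BF) bound whenever one of the new forms has Reeb charge $q$ with $(|q|-3)^2<9/2$.

The paper is organized as follows. We construct the extension in section \ref{sec:red}. In section \ref{sec:cond} we derive necessary conditions for a non-linear truncation, and in section \ref{sec:class} we solve them. Section \ref{sec:disc} discusses the two vacua and the scope of the results. Two appendices contain a curvature computation and the high-frequency analysis.

\section{Reducing IIB supergravity on primitive forms}\label{sec:red}

We use the conventions of \cite{CDF}. The SE structure consists of a 1-form $\eta$, with Reeb vector $\xi$, and three global 2-forms $J^i$ on the horizontal bundle $\mathcal D=\ker\eta$. With $J=J^1$ and $\Omega=J^2+iJ^3$,
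\begin{equation}
J^i\wedge J^j=2\delta^{ij}\,{\rm vol}_{\mathcal D}\,,\qquad d\eta=2J\,,\qquad d\Omega=3i\,\eta\wedge\Omega\,.
\end{equation}
The Einstein constant is $4$ for the metric of $Y$ and $6$ for the transverse K\"ahler metric. Under the SU(2) structure group, $\eta$ and $J^i$ are singlets and $\mathcal D$ consists of doublets. The bundle $\Lambda^-$ of anti-self-dual horizontal 2-forms, that is of primitive $(1,1)$-forms, is a triplet.

\subsection{The expansion forms}

Let $N={\cal L}_\xi$ and define
\begin{equation}
\cH=\{\,\omega\in\Gamma(\Lambda^-)\;:\;\eta\wedge d\omega=0\,\}\,,\qquad \mu=\dim\cH\,.
\end{equation}
The elements of $\cH$ satisfy
\begin{equation}\label{rel}
d\omega=\eta\wedge N\omega\,,\qquad J^i\wedge\omega=0\,,\qquad *\omega=-\omega\wedge\eta\,.
\end{equation}
They are harmonic $(1,1)$-forms for the tangential Cauchy--Riemann operator. On a compact strictly pseudoconvex CR manifold of dimension five such forms span a finite-dimensional space \cite{FK}, so $\mu$ is finite. Their role in the spectrum of the supersymmetric vacuum was found in \cite{EST}.

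The operator $N$ preserves $\cH$ and is antisymmetric. We write its eigenvalues as $iq$; non-zero charges come in pairs $\pm q$. Every harmonic 2-form on an SE 5-manifold is a section of $\Lambda^-$ \cite{BG}, so the kernel of $N$ has dimension $b_2(Y)$.

For horizontal 2-forms we set $\omega\wedge\omega'=2\,\omega\cdot\omega'\,{\rm vol}_{\mathcal D}$, and we denote by $(\omega,\omega')$ the average of $\omega\cdot\omega'$ over $Y$. This product has signature $(3,\mu)$ on
\begin{equation}
\mathbb W={\rm span}(J^i)\oplus\cH\,.
\end{equation}
Along the negative directions we write $|\omega|^2=-(\omega,\overline\omega)$. We do not assume that $\omega\cdot\omega'$ is constant.

\subsection{The reduction procedure}

Let $\hat\eta=\eta+A$, and let $\chi^i(x)$ be three $\cH$-valued scalars on the 5-dimensional spacetime $M$. Call $\hat g$ the metric on $\mathcal D$ with volume form ${\rm vol}_{\mathcal D}$ for which the forms $\hat J^i=J^i+\chi^i$ are self-dual. Our ansatz is
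\begin{align}
ds^2&=e^{-\frac23(4U+V)}ds^2(M)+e^{2U}\hat g+e^{2V}\hat\eta^2\,,\nonumber\\
B&=b_2+b_1\wedge\hat\eta+b\,,\qquad C_2=c_2+c_1\wedge\hat\eta+c\,,\label{ansatz}\\
F_5&=f_5+f_4\wedge\hat\eta+f_3+f_2\wedge\hat\eta+f_1\wedge J\wedge J+f_0\,J\wedge J\wedge\hat\eta\,,\nonumber
\end{align}
with $\phi$ and $C_0$ functions on $M$. Subscripts give the form degree on $M$. The fields $b,c,f_2,f_3$ take values in $\mathbb W$. Their $\cH$-components and the $\chi^i$ are the new fields, and without them (\ref{ansatz}) is the ansatz of \cite{CDF}. With $D=d-AN$ we have
\begin{equation}
H=h_3+h_2\wedge\hat\eta+h_1+h_0\wedge\hat\eta\,,\qquad h_1=Db-2b_1J\,,\qquad h_0=Nb\,,
\end{equation}
where $h_3=db_2-b_1\wedge dA$ and $h_2=db_1$. The corresponding components of $F_3=dC_2-C_0H$ are called $g_p$.

We now prove consistency to first order in the new fields. Call a tensor admissible if it is built algebraically from 5-dimensional tensors, from $\eta$ and $J^i$, and at most linearly from elements of $\cH$. We show that every term in the field equations is admissible.

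The Hodge operator $\sH$ of $\hat g$ acts by $\sH J^i=J^i+2\chi^i$ and $\sH\omega=-\omega$ at this order. Together with (\ref{rel}), this shows that $d$, $*$ and the wedge product preserve forms of the type appearing in (\ref{ansatz}). This takes care of the matter equations. The stress tensor is algebraic in the field strengths, so it is admissible too.

For the Ricci tensor we use the fact that it is determined by the intrinsic torsion of an SU(2) structure (see \cite{BV} for five dimensions). The vielbein of $M$, $e^V\hat\eta$ and $e^{2U}\hat J^i$ define such a structure in ten dimensions. Its torsion $\tau$ is algebraic in the exterior derivatives of these forms, and is therefore admissible. The invariant spinors obey $\nabla_M\epsilon=\tau_M\epsilon$. The identity $\Gamma^N[\nabla_M,\nabla_N]\epsilon\propto R_{MN}\Gamma^N\epsilon$ then expresses $R_{MN}$ through $\nabla\tau$ and $\tau^2$, with invariant coefficients.

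A non-admissible term could thus only come from one horizontal derivative of some $\omega\in\cH$. This derivative has components of SU(2) spin $\frac12$ and $\frac32$. The first is $\eta\wedge d\omega$, which vanishes. The second cannot contribute, because a symmetric 2-tensor contains no spin $\frac32$.

The first-order terms in the field equations are therefore triplets with wavefunctions in $\cH$. The universal equations are unchanged, and all remaining equations are 5-dimensional.

\subsection{The 5-dimensional equations}

Self-duality of $F_5$ gives
\begin{equation}
f_3=-e^{-\frac43(U+V)}*\sH f_2\,,\qquad f_4=2e^{-8U}*f_1\,,\qquad f_5=-2e^{-\frac{32}3U-\frac83V}f_0*1\,.
\end{equation}
The equations for $F_5$ and $B$ reduce to the $\cH$-components of
\begin{align}
Df_2-Nf_3&=h_3\,g_0-g_3\,h_0+g_2\wedge h_1-h_2\wedge g_1\,,\label{f2}\\
Df_3+f_2\wedge dA&=h_3\wedge g_1+h_1\wedge g_3\,,\label{f3}\\
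D\big(e^{-4U-\phi}*\sH h_1\big)&=-\,e^{-\frac{20}3U-\frac83V-\phi}N\sH h_0*1+e^{-4U+\phi}dC_0\wedge*\sH g_1\nonumber\\
&\quad+g_3\wedge f_2-g_2\wedge f_3+g_1\wedge f_4-g_0f_5\,.\label{beq}
\end{align}
The equation for $C_2$ follows from (\ref{beq}) by $h_p\to g_p$, $g_p\to-h_p$, $\phi\to-\phi$ and $dC_0\to0$. For $q=0$, equations (\ref{f2}) and (\ref{f3}) are the Bianchi identity and the Maxwell equation of a Betti vector. For $q\neq0$ they describe a massive 2-form with a first-order equation. Each real dimension of $\cH$ thus contributes one vector or tensor and five scalars, the bosonic content of an ${\cal N}=4$ matter multiplet.

The new part of the Einstein equation takes values in $\cH$, so it can be obtained by varying the 10-dimensional action with respect to $\chi^i$ at fixed field strengths. The relevant terms are
\begin{align}
L={}&-\sum_i|(D\hat J^i)_\perp|^2+e^{-\frac83U-\frac23V}R_Y-e^{-\frac43(U+V)}(f_2,\sH f_2)\nonumber\\
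&-e^{-4U}\big[e^{-\phi}(h_1,\sH h_1)+e^{\phi}(g_1,\sH g_1)\big]\nonumber\\
&-e^{-\frac{20}3U-\frac83V}\big[e^{-\phi}(h_0,\sH h_0)+e^{\phi}(g_0,\sH g_0)\big]\,.\label{L}
\end{align}
Spacetime indices are contracted with weight $1/p!$. The coefficient of the $f_2$ term includes the equal contribution of $f_3$ to the variation. Here one works to second order, with
\begin{equation}\label{second}
\hat J^i=J^i+\chi^i-\tfrac12(\chi^i,\chi^j)J^j\,,\qquad \sH w=2(w,\hat J^i)\hat J^i-w\,,
\end{equation}
and $\perp$ denotes the projection orthogonal to the $\hat J^i$. The averaged internal curvature, computed in appendix \ref{app:curv}, is
\begin{equation}\label{RY}
R_Y=4e^{-2U}\epsilon_{ijk}(J,\hat J^i)(\hat J^j,N\hat J^k)-4e^{2V-4U}(J,\sH J)-e^{-2V}\sum_i|(N\hat J^i)_\perp|^2\,.
\end{equation}
The manifold $Y$ enters these equations only through its list of charges $q$.

\section{Conditions for a non-linear truncation}\label{sec:cond}

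We now consider arbitrary KK modes around the supersymmetric vacuum AdS$_5\times Y$. We take from the literature the linear analysis \cite{KRvN,AF}, which applies to any compact Einstein space with $R_{mn}=4g_{mn}$ (see \cite{EST}). After expansion in harmonics, redefinitions that are local on AdS$_5$ split the physical fluctuations into decoupled free fields. These are scalars, vectors, first-order 2-forms and gravitons.

By a \emph{finite truncation} we mean a choice of finitely many of these fields, including the massless graviton, with the following property. The other fields can be set equal to local functions of the retained ones, starting at quadratic order, so that their equations follow from those of the retained fields. Local means that finitely many derivatives occur at each order. Among degenerate fields any subspace may be retained, and its orthogonal complement is then discarded.

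Any consistent ansatz that expresses the 10-dimensional fields at $(x,y)$ through finitely many 5-dimensional fields and their derivatives at $x$ gives a truncation of this kind. Indeed, its projection on a discarded field is local. The linear part of this projection vanishes on free solutions, so the field equations turn it into a term of higher order.

We only need the second order. Let $\psi_1,\psi_2$ be free solutions for retained fields. A discarded field with wave operator $\mathcal K$ and quadratic source $\mathcal J$ must equal a local bilinear $Q$ obeying
\begin{equation}
\mathcal K\,Q(\psi_1,\psi_2)+\mathcal J(\psi_1,\psi_2)=0\,.
\end{equation}
Multiplying by a free solution $\psi_3$ for the discarded field and integrating by parts, we get
\begin{equation}\label{div}
\psi_3\cdot\mathcal J(\psi_1,\psi_2)=\nabla_\mu K^\mu(\psi_1,\psi_2,\psi_3)\,,
\end{equation}
with $K^\mu$ local. Up to another such divergence, the left-hand side is the 10-dimensional cubic vertex integrated over $Y$. We use the usual IIB action and impose self-duality on the solutions.

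\subsection{The polarisations}

At high frequency along $M$, internal derivatives and background fluxes are subleading. At each point of $Y$ the theory then reduces to ungauged maximal supergravity in five dimensions. Its 128 bosonic states form one spin 2, 27 spin 1 and 42 spin 0 representations of the little group SO(3). A polarisation of spin 2 is thus a function on $Y$. Those of spin 1 and spin 0 are sections of
\begin{align}
E&=T\oplus T^*_B\oplus T^*_C\oplus\Lambda^3\oplus\Lambda^5_B\oplus\Lambda^5_C\,,\\
P&=S^2T^*\oplus\mathbb R_\phi\oplus\mathbb R_{C_0}\oplus\Lambda^2_B\oplus\Lambda^2_C\oplus\Lambda^4\,,
\end{align}
respectively. The labels $B$ and $C$ refer to the two 2-form potentials, and the $\Lambda^5$ are the duals of their external components. The kinetic terms define positive pointwise products $\langle\,,\rangle$ on $E$ and $P$.

The fibre of $P$ is the non-compact part of $\mathfrak e_{6(6)}$. It acts on $E$ by symmetric endomorphisms $v\mapsto s\cdot v$, which describe how the vector kinetic terms depend on the scalars (see e.g.\ \cite{CJPW}). We need this action only up to non-zero constants:
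\begin{itemize}
\item the metric and the dilaton preserve each summand of $E$, acting in the natural way;
\item $C_0$ exchanges the labels $B$ and $C$;
\item $\beta\in\Lambda^2_B$ sends $X\in T$ to $\imath_X\beta\in T_B^*$, and acts by $\beta\wedge$ on $T^*_C$ and $\Lambda^3$; the same holds with $B\leftrightarrow C$;
\item $a\in\Lambda^4$ sends $X$ to $\imath_Xa\in\Lambda^3$, and acts by $a\wedge$ on 1-forms.
\end{itemize}
In the last two items the transposed maps are to be added. We define $v\times v'\in P$ by $\langle s,v\times v'\rangle=\langle v,s\cdot v'\rangle$.

Each KK field has its own finite-dimensional spaces of polarisations. The spaces belonging to different fields are $L^2$-orthogonal, and together they are complete. This is a form of the Goldstone equivalence theorem (compare \cite{HH,EHLSS}), and we derive it in appendix \ref{app:pol}. We denote by
\begin{equation}
\cG\subset C^\infty(Y)\,,\qquad\cA\subset\Gamma(E)\,,\qquad\cS\subset\Gamma(P)
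\end{equation}
the real spaces spanned by the polarisations of the retained fields. They determine the retained spectrum.

\subsection{The closure conditions}

In appendix \ref{app:cubic} we show that (\ref{div}) forces the flat-space three-point amplitude, integrated over $Y$, to vanish for any two retained polarisations and one discarded polarisation. Up to non-zero kinematic factors, the amplitudes we need are
\begin{equation}\label{amps}
\int_Yf_1f_2f_3\,,\qquad\int_Yf\,\langle v,v'\rangle\,,\qquad\int_Yf\,\langle s,s'\rangle\,,\qquad\int_Y\langle v,s\cdot v'\rangle\,,
\end{equation}
where the $f$'s are spin 2 wavefunctions. By completeness, a section orthogonal to all discarded polarisations is a retained one.

The first amplitude shows that $\cG$ is an algebra. As it is finite-dimensional, each of its elements satisfies a polynomial equation, and is therefore constant on the connected manifold $Y$. No massive graviton is retained, in agreement with \cite{DPS}. The other amplitudes then give, for all $v,v'\in\cA$ and $s,s'\in\cS$,
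\begin{gather}
\langle v,v'\rangle\ \hbox{ and }\ \langle s,s'\rangle\ \hbox{ are constant on }Y\,,\label{C1}\\
s\cdot v\in\cA\,,\qquad v\times v'\in\cS\,.\label{C2}
\end{gather}
For the gauge fields of isometries, (\ref{C1}) is the condition of \cite{HMP}.

Two differential conditions follow because a field is retained with all its polarisations. In the spectrum of \cite{KRvN}, the gradients in $T$ belong to massive gravitons. The exact forms in $T^*_{B,C}$ and $\Lambda^3$, together with $\Lambda^5_{B,C}$, belong to 2-forms. The orthogonal complement of these sections belongs to vectors. The space $\cA$ splits accordingly, so if $\sigma\in\cA$ lies in $T^*_B$ or in $\Lambda^3$, its exact and co-closed parts are separately in $\cA$.

The longitudinal mode of a massive vector is a gradient $d\varphi$ at leading order. A 10-dimensional gauge transformation turns $d\varphi\wedge\sigma$ into $-\varphi\,d\sigma$. In general it turns the longitudinal mode into the gauge variation of the vacuum with parameter $v$. This variation is linear in $v$ and vanishes for massless vectors. Hence
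\begin{equation}\label{C3}
\sigma\in\cA\cap\Gamma(T_B^*)\ \hbox{ or }\ \sigma\in\cA\cap\Gamma(\Lambda^3)\quad\Longrightarrow\quad d\sigma\in\cS\,.
\end{equation}
Finally, the first-order mass operator of the 2-forms preserves the retained ones, and on exact 3-forms it is proportional to $d*$. Since $d*$ annihilates harmonic forms,
\begin{equation}\label{C4}
\sigma\in\cA\cap\Gamma(\Lambda^3)\,,\quad d\sigma=0\quad\Longrightarrow\quad d*\sigma\in\cA\,.
\end{equation}

\section{Classifying the extensions}\label{sec:class}

The universal modes contribute the SU(2) singlets with constant coefficients. In $E$ there are eight: $\xi$, $\eta_B$, $\eta_C$, $J^i\wedge\eta$ and two volume forms. In $P$ there are eleven: $U$, $V$, $\phi$, $C_0$, $J^i_B$, $J^i_C$ and $J\wedge J$. Call their spans $\cA_0$ and $\cS_0$. We consider a finite truncation with $\cA_0\subset\cA$ and $\cS_0\subset\cS$.

\subsection{The retained modes}

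Let $\cA'$ and $\cS'$ be the $L^2$-orthogonal complements of $\cA_0$ in $\cA$ and of $\cS_0$ in $\cS$. By (\ref{C1}) the orthogonality holds pointwise, so $\cA'$ and $\cS'$ have no singlet components. The non-singlet part of $E$ is
\begin{equation}\label{five}
\mathcal D\;\oplus\;\mathcal D^*_B\;\oplus\;\mathcal D^*_C\;\oplus\;\Lambda^3\mathcal D^*\;\oplus\;(\Lambda^-\wedge\eta)\,.
\end{equation}
Up to a common factor, the kinetic terms of these five summands scale as
\begin{equation}
e^{2U}\,,\qquad e^{-2U-\phi}\,,\qquad e^{-2U+\phi}\,,\qquad e^{-6U}\,,\qquad e^{-4U-2V}\,.
\end{equation}
Thus $U,V,\phi\in\cS_0$ act on them with distinct constant weights. By (\ref{C2}), $\cA'$ is the direct sum of its intersections with the five summands.

We first exclude doublets, which are the first four summands. Suppose that $\cA'$ meets one of them. Then it meets $\mathcal D_B^*$, because $J_B$, $C_0$ and $J_C$ give isomorphisms onto $\mathcal D_B^*$ from $\mathcal D$, $\mathcal D_C^*$ and $\Lambda^3\mathcal D^*$ respectively. By (\ref{C1}) there is then a 1-form $\theta\in\cA\cap\Gamma(\mathcal D^*_B)$ of unit length.

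Let $I_i$ be the complex structure on $\mathcal D$ associated with $J^i$. Acting on $\theta$ with $J^i_B$ and then with $J^j_B$ produces $I_jI_i\theta$. Hence the orthonormal coframe $\theta^A=(\theta,I_1\theta,I_2\theta,I_3\theta,\eta)$ lies in $\cA\cap\Gamma(T_B^*)$. Acting once more with $J_B$, we see that the dual frame $X_A$ lies in $\cA\cap\Gamma(T)$. By (\ref{C3}), $d\theta^A\in\cS$. Conditions (\ref{C1}) and (\ref{C2}) now imply that
\begin{equation}
d\theta^A(X_{A'},X_{A''})\;\propto\;\langle\theta^{A''},\,d\theta^A\cdot X_{A'}\rangle
\end{equation}
is constant. The frame $X_A$ therefore spans a Lie algebra, and the universal cover of $Y$ is a Lie group. This group is compact by Myers' theorem and simply connected, hence semisimple. There is no compact semisimple group of dimension five, so $\cA$ contains no doublets. We conclude that
\begin{equation}
\cA'=W\wedge\eta\,,\qquad W\subset\Gamma(\Lambda^-)\,,
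\end{equation}
where $\omega\cdot\omega'$ is constant for all $\omega,\omega'\in W$.

Now take $s\in\cS'$. Its doublet part consists of the components of the metric, $B$, $C_2$ and $C_4$ with exactly one leg along $\xi$. These are precisely the four doublet components of $s\cdot\xi\in\cA$, so they vanish.

What is left of $s$ is a traceless horizontal metric deformation $\delta g$ and two forms $\beta_B,\beta_C\in\Gamma(\Lambda^-)$. The deformation $\delta g$ is equivalent to the three anti-self-dual forms $\chi^i$ obtained by acting with it on the $J^i$. The action of $s$ on $J^i\wedge\eta$, $\eta_C$ and $\eta_B$ gives $\chi^i\wedge\eta$, $\beta_B\wedge\eta$ and $\beta_C\wedge\eta$ respectively. All five forms therefore lie in $W$. Conversely, the products $\times$ of these five singlets with $\omega\wedge\eta$ give the five scalars built on any $\omega\in W$. Thus
\begin{equation}
\cS'\simeq W^{\oplus5}\,.
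\end{equation}
The extra fields fill complete ${\cal N}=4$ multiplets, although we did not assume supersymmetry.

It remains to impose the differential conditions on $\omega\in W$. By (\ref{C3}), $d(\omega\wedge\eta)=d\omega\wedge\eta$ belongs to $\cS$. This form is a doublet, so it vanishes and $W\subset\cH$. By (\ref{C4}), $d*(\omega\wedge\eta)=-\eta\wedge N\omega$ belongs to $\cA$, so $N$ preserves $W$.

\subsection{Rigidity of the internal manifold}

We now show that $W\neq0$ forces $Y$ to be a quotient of $T^{1,1}$. Choose a local horizontal orthonormal coframe in which $\Lambda^-$ is spanned by
\begin{equation}
e^1=\theta^{12}+\theta^{34}\,,\qquad e^2=\theta^{13}+\theta^{42}\,,\qquad e^3=\theta^{14}+\theta^{23}\,,
\end{equation}
and set $\nu=\theta^{1234}=-{\rm vol}_{\mathcal D}$. At any point, the rotations that fix the $e^a$ can be used to align $\theta^1$ with a given horizontal 1-form. The transverse Levi-Civita connection induces a connection $w^a$ on $\Lambda^-$, with curvature $F^a$:
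\begin{equation}\label{struct}
de^a=\epsilon^{abc}w^c\wedge e^b\,,\qquad F^a=dw^a+\tfrac12\epsilon^{abc}w^b\wedge w^c=-R_{ab}\,e^b\,.
\end{equation}
The last equality holds because the transverse metric is Einstein. The matrix $R_{ab}$ is symmetric, and its trace is one quarter of the transverse scalar curvature, $R_{aa}=6$. Stokes' theorem gives, for any global 3-form $T$,
\begin{equation}\label{stokes}
\int_Y\eta\wedge dT=0\qquad\hbox{if}\quad J\wedge T=0\,.
\end{equation}

Suppose first that $\dim W\geq2$. Since pointwise products are constant, we can take $e^2,e^3\in W$. Then $e^1$ and the $w^a$ are globally defined as well. Modulo $\eta$, write $w^1=u\,\theta^1$. The conditions $\eta\wedge de^2=\eta\wedge de^3=0$ give, again modulo $\eta$,
\begin{equation}
w^2=-u\,\theta^4\,,\qquad w^3=u\,\theta^3\,,\qquad de^1=2u\,\theta^{234}\,.
\end{equation}
From (\ref{struct}) we have the identity
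\begin{equation}
-12\,\nu=F^a\wedge e^a=d(w^a\wedge e^a)+\tfrac12\,w^a\wedge de^a\,.
\end{equation}
We wedge it with $\eta$ and apply (\ref{stokes}) to $T=w^a\wedge e^a$. The result is $\int_Y(12+u^2)\,\eta\wedge\nu=0$, which is impossible.

Hence $W$ is spanned by a single form $\Phi$ of constant length. Since $N$ is antisymmetric and preserves $W$, we have $N\Phi=0$ and so $d\Phi=0$. This means that $\Phi$ is an almost K\"ahler structure for the transverse Einstein metric. We show that it is parallel by a transverse version of Sekigawa's argument \cite{Sekigawa}; see \cite{ADM} for a related use of that argument in contact geometry.

Take $e^1=\Phi$ and choose $e^2,e^3$ locally Reeb invariant, so that the $w^a$ are horizontal. Writing $w^3=u\,\theta^1$, the condition $de^1=0$ gives $w^2=u\,\theta^2$. In particular $w^2\wedge e^2+w^3\wedge e^3=0$. Differentiating this relation and using (\ref{struct}), we find
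\begin{equation}
F^2\wedge e^2+F^3\wedge e^3=-2\,w^2\wedge w^3\wedge e^1=2u^2\nu\,.
\end{equation}
Therefore $R_{22}+R_{33}=-u^2$ and $R_{11}=6+u^2$.

Now let $T=w^2\wedge F^2+w^3\wedge F^3$. It is invariant under rotations of $e^2,e^3$, hence global, and $J\wedge T=0$. The Chern--Simons form of the connection is $T+w^1\wedge dw^1$, so
\begin{equation}
dT=F^a\wedge F^a-dw^1\wedge dw^1\,,\qquad dw^1=-R_{1b}\,e^b+u^2\theta^{12}\,.
\end{equation}
Equation (\ref{stokes}) becomes
\begin{equation}
\int_Y\Big[\sum_b\big(R_{2b}^2+R_{3b}^2\big)+u^2(6+u^2)\Big]\eta\wedge\nu=0\,.
\end{equation}
Thus $u=0$ and $\Phi$ is transversely parallel.

With both $J$ and $\Phi$ parallel, the transverse metric is locally a product of two surfaces with area forms $\frac12(J\pm\Phi)$. The Einstein condition fixes both Gauss curvatures to $6$. The transverse K\"ahler geometry determines the Sasaki metric locally, so $Y$ is locally isometric to $T^{1,1}$. Being complete, it is a quotient $T^{1,1}/\Gamma$, and $\Gamma$ preserves $\eta$, $J$, $\Omega$ and $\Phi$.

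In this case $\cA$ and $\cS$ are those of the truncation of \cite{CF,Bena}. Conversely, that truncation is built from these four forms only, so it descends to every such quotient. This completes the proof of the main result.

The same argument applies to Betti vectors on their own. The polarisation of such a vector is $\omega\wedge\eta$ with $\omega$ harmonic. If it is retained, (\ref{C1}) requires $\omega$ to have constant length, whatever the other retained fields are. The second half of this subsection then shows that $Y$ is a quotient of $T^{1,1}$. In particular, no finite truncation retains a Betti vector on $Y^{p,q}$ with $0<q<p$, or on the circle bundles over $dP_3,\ldots,dP_8$.

\section{Discussion}\label{sec:disc}

The equations of section \ref{sec:red} give exact linearised solutions of type IIB supergravity around any solution of the universal model. We apply them to its two AdS vacua \cite{CDF}, with flux parameter $k=2$. Using the symmetries we set $\phi=C_0=0$ and write
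\begin{equation}
V=-U\,,\qquad e^{-4U}=t\,,\qquad b-ic=r\,\Omega+\gamma\,,\qquad f_0=2-3r^2\,,
\end{equation}
where $\gamma$ is a fluctuation in $\cH\otimes\mathbb C$. The supersymmetric vacuum has $t=1$, $r=0$ and AdS radius $\ell=1$. The Romans vacuum has $t=\frac32$, $r^2=\frac13$ and $\ell^2=\frac89$.

Let $z=\chi^2+i\chi^3$. We take $z$ and $\gamma$ in the eigenspace $N=iq$, and $\chi^1$ in the eigenspace $N^2=-q^2$. Expanding (\ref{RY}) and (\ref{second}) to second order gives
\begin{align}
e^{-2U}R_Y&=24t-4t^2-(q^2+8t^2-12t)|\chi^1|^2-(q-3)(q-3+4t)|z|^2\,,\\
(h_0,\sH h_0)+(g_0,\sH g_0)&=18r^2-q^2|\gamma|^2+2\,|q\gamma-3rz|^2\,.
\end{align}
From (\ref{L}) and (\ref{beq}) we then obtain
\begin{align}
\Box\chi^1&=(q^2+8t^2-12t)\,\chi^1\,,\nonumber\\
\Box z&=\big[(q-3)(q-3+4t)+18tr^2\big]z-6trq\,\gamma\,,\label{mass}\\
\Box\gamma&=(q^2+2tf_0\,q)\,\gamma-6rq\,z\,.\nonumber
\end{align}

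\subsection{The supersymmetric vacuum}

Here the equations are diagonal:
\begin{equation}
\begin{array}{c|ccc}
\hbox{field}&\chi^1&z&\gamma\\\hline
m^2&\;q^2-4\;&\;(q-3)(q+1)\;&\;q(q+4)\;
\end{array}
\end{equation}
These values provide checks on the reduction. For $q=0$ we recover the masses $-4$, $-3$ and $0$ of the additional scalars on $T^{1,1}$ \cite{CF}. For $q=3$ the metric mode $z$ is massless. This is as it should be, because $\Omega\to\Omega+z$ then preserves the SE equations to first order.

\subsection{The susy breaking vacuum}

At the Romans vacuum $\chi^1$ has $m^2=q^2$, while $z$ and $\gamma$ mix through the matrix
\begin{equation}
\begin{pmatrix}q^2&-3\sqrt3\,q\\-2\sqrt3\,q&q^2+3q\end{pmatrix},\qquad\hbox{with eigenvalues}\quad m^2=q^2+6q\,,\quad q^2-3q\,.
\end{equation}
The BF bound is $m^2\geq-4/\ell^2=-\frac92$. Since both signs of $q$ occur, the vacuum is unstable whenever $\cH$ contains a charge with
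\begin{equation}\label{window}
3-\frac3{\sqrt2}\;<\;|q|\;<\;3+\frac3{\sqrt2}\,.
\end{equation}
Primitive $(1,1)$-forms also destabilise the analogous M-theory vacua on 7-dimensional SE manifolds \cite{PY}.

The centre of this window is realised by complex structure deformations. Let $Y$ be regular, with K\"ahler--Einstein base $B_{\rm KE}$. The harmonic representative of a class in $H^1(B_{\rm KE},T^{1,0})$ is a symmetric tensor \cite{Koiso}. Its contraction with $\Omega$ is therefore a primitive $(1,1)$-form of charge $3$, annihilated by $\bar\partial$ and $\bar\partial^\dagger$. Being anti-self-dual, it is also annihilated by $\partial$, so it lies in $\cH\otimes\mathbb C$. Each such class gives a complex scalar with
\begin{equation}
m^2\ell^2=-8\,.
\end{equation}
The surfaces $dP_n$ with $5\leq n\leq8$ are K\"ahler--Einstein \cite{Tian} and have $h^1(T^{1,0})=2n-8$. The Romans vacua on the corresponding SE manifolds are thus all unstable. Condition (\ref{window}) is sufficient but not necessary, since other KK modes may also be tachyonic.

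\subsection{Further truncations}

Our classification concerns finite truncations of the two-derivative theory that contain the universal modes. It does not constrain truncations with infinitely many fields \cite{BPV}, nor ans\"atze that work only after imposing extra conditions on the 5-dimensional solutions. It also leaves room for truncations that omit some universal modes, such as maximal gauged supergravity on $S^5$. It does show that no finite truncation on $S^5$ contains both that theory and the universal model.

Conditions (\ref{C1})--(\ref{C4}) were derived without using the Sasaki structure, and hold on any compact Einstein 5-manifold of positive curvature. We have not solved them in that generality.

\appendix

\section{Curvature of the deformed metric}\label{app:curv}

Consider $e^{2U}\hat g+e^{2V}\eta^2$ at a fixed point of $M$. The Reeb flow is geodesic and preserves ${\rm vol}_{\mathcal D}$. The Gauss and Raychaudhuri equations then give the scalar curvature as
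\begin{equation}\label{gauss}
e^{-2U}\hat R-\tfrac14e^{2V-4U}(d\eta)_{mn}(d\eta)^{mn}-\tfrac14e^{-2V}(N\hat g)_{mn}(N\hat g)^{mn}\,,
\end{equation}
with indices raised by $\hat g$. Here $\hat R$ is the horizontal scalar curvature of the following metric connection on $\mathcal D$. Along $\mathcal D$ it is the projected Levi-Civita connection, and along $\xi$ it is $N+\frac12\hat g^{-1}N\hat g$.

The second term of (\ref{gauss}) averages to the second term of (\ref{RY}). For a traceless variation of $\hat g$, the average of $\frac14\delta\hat g_{mn}\delta\hat g^{mn}$ is $\sum_i|(\delta\hat J^i)_\perp|^2$. This gives the last term of (\ref{RY}), and in the same way the kinetic term in (\ref{L}).

To compute $\hat R$ we use the pointwise orthonormal frame $\hat J^i=J^i+\chi^i-\frac12(\chi^i\cdot\chi^j)J^j$. Let $w^i$ and $F^i$ be the connection and curvature on the self-dual forms, with signs as in (\ref{struct}). The totally antisymmetric part of the horizontal curvature vanishes, because the torsion $\frac12\hat g^{-1}N\hat g$ is symmetric. Hence $\hat R\,{\rm vol}_{\mathcal D}=-2F^i\wedge\hat J^i$ modulo $\eta$.

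The horizontal part of $w^i$ is determined by $\eta\wedge d\hat J^i$ and is of second order. It therefore enters $\hat R$ only through a total derivative. The vertical part is $n^i\eta$, with $n^i=-\frac12\epsilon_{ijk}\hat J^j\cdot N\hat J^k$, and contributes $2n^iJ$ to $F^i$. Up to a total derivative,
\begin{equation}
\hat R=-8\,n^i\,J\cdot\hat J^i=4\,\epsilon_{ijk}(J\cdot\hat J^i)(\hat J^j\cdot N\hat J^k)\,.
\end{equation}
To second order each term contains at most one non-constant pointwise product. Averaging over $Y$ then gives the first term of (\ref{RY}).

\section{High-frequency analysis}

\subsection{The equivalence theorem}\label{app:pol}

On an Einstein manifold the Lichnerowicz Laplacian commutes with $d$, $*$, the trace, the divergence and the symmetrised gradient of a 1-form. The linearised equations therefore close on each of its eigenspaces. There they form a finite system on AdS$_5$, with principal part $\Box$ in de Donder and Lorenz gauges. Geometrical optics provides formal solutions
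\begin{equation}\label{wkb}
\Psi=\kappa^n\,e^{\kappa S(x)}\big(a_0+\kappa^{-1}a_1+\ldots\big)\,,\qquad p=dS\,,\quad p^2=0\,.
\end{equation}
We call $n$ the order. We only use these series term by term, so their convergence plays no role.

The amplitude $a_0$ obeys the flat-space constraints for momentum $p$. It is otherwise arbitrary on a hypersurface transverse to the rays. If it is pure gauge in the flat-space sense, a gauge transformation removes it and lowers the order. Every formal solution that is not pure gauge thus has a minimal order and a non-zero leading physical amplitude $\varepsilon$.

Let $\pi_\psi$ be the projector on a KK field $\psi$, acting on solutions modulo gauge transformations. It is an AdS-covariant differential operator. Since the quadratic action is diagonal, different fields are orthogonal for the conserved symplectic product.

Take $S$ real, $\kappa$ imaginary, and amplitudes of compact spatial support. The symplectic norm of (\ref{wkb}) is gauge invariant, and its leading term is proportional to $|\kappa|^{2n+1}\int|p^0|\,|\varepsilon|^2$, with a definite sign. The norms of the $\pi_\psi\Psi$ add up to the norm of $\Psi$. Hence no $\pi_\psi$ raises the order. Each $\pi_\psi$ therefore acts on $\varepsilon$ through its symbol of order zero. These symbols are mutually orthogonal projectors, and they sum to the identity.

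Eliminating the pure gauge parts only involves operations that are rational in $p$. These statements are thus algebraic identities in the derivatives of $S$ and of the amplitudes, and they extend to complex analytic $S$.

The AdS isometries act transitively on points and null directions. By covariance the symbols do not depend on either, and they commute with the little group SO(3). They therefore define orthogonal and complete decompositions of $C^\infty(Y)$, $\Gamma(E)$ and $\Gamma(P)$ among the KK fields. Moreover, every polarisation assigned to $\psi$ is the leading amplitude of a formal solution of order zero that lies entirely in $\psi$, up to a gauge transformation.

\subsection{The cubic couplings}\label{app:cubic}

Fix a point $x_0$ and complex null momenta $p_1,p_2,p_3$, pairwise independent, with $p_1+p_2+p_3=0$. Choose analytic phases $S_i$ with $(dS_i)^2=0$ and $dS_i(x_0)=p_i$. The Hessian of $S_i$ at $x_0$ can be any symmetric matrix annihilating $p_i$. We take the first of rank four, the second small with non-zero value on $(p_1,p_1)$, and the third zero. Then $S=S_1+S_2+S_3$ has a non-degenerate critical point at $x_0$.

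For a formal series $a(x,\kappa)$ with finitely many positive powers of $\kappa$, let $[a]$ be the saddle-point expansion of $\int\!\sqrt{-g}\,e^{\kappa S}a$ around $x_0$, divided by the leading term for $a=1$. This series is defined algebraically, by Wick contractions. It has two standard properties:
\begin{equation}\label{saddle}
[a]=a(x_0)+O(\kappa^{-1})\ \hbox{ for $a$ independent of $\kappa$}\,,\qquad\big[e^{-\kappa S}\nabla_\mu(e^{\kappa S}k^\mu)\big]=0\,.
\end{equation}

Now take formal solutions of order zero with phases $S_i$, two in retained fields and one in a discarded field. Equation (\ref{div}) is a consequence of the free field equations and their derivatives, so it holds for formal solutions. A gauge transformation of any of the three changes the vertex by another divergence. By the second property in (\ref{saddle}), the saddle-point expansion of the vertex vanishes, however many derivatives $K^\mu$ contains.

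On the other hand, the 10-dimensional action has two derivatives, so the vertex is $e^{\kappa S}(\kappa^2\mathcal M+O(\kappa))$. By the first property in (\ref{saddle}), $\mathcal M(x_0)=0$. In $\mathcal M$ both derivatives act on the phases. Hence $\mathcal M(x_0)$ is the integral over $Y$ of the three-point amplitude of the ungauged 5-dimensional theory.

Let $\epsilon_i$ be null polarisation vectors with $\epsilon_i\cdot p_i=0$, and set
\begin{equation}
\mathcal Y=(\epsilon_1\cdot\epsilon_2)(\epsilon_3\cdot p_1)+\hbox{cyclic}\,.
\end{equation}
Up to non-zero constants, the Einstein--Hilbert term and the vector and scalar kinetic terms give the following amplitudes, labelled by the three spins:
\begin{equation}
\begin{array}{llll}
(2,2,2):&f_1f_2f_3\;\mathcal Y^2\,,&\quad(1,1,2):&f_3\,\langle v_1,v_2\rangle\,(\epsilon_3\cdot p_1)\,\mathcal Y\,,\\[2mm]
(0,0,2):&f_3\,\langle s_1,s_2\rangle\,(\epsilon_3\cdot p_1)^2\,,&\quad(1,1,0):&\langle v_1,s_3\cdot v_2\rangle\,(\epsilon_1\cdot p_2)(\epsilon_2\cdot p_1)\,.
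\end{array}
\end{equation}
The kinematic factors are non-zero for generic $\epsilon_i$, because the momenta are pairwise independent. The three polarisations can be chosen freely, and any one of the three legs can be the discarded one. This proves the vanishing of the integrals (\ref{amps}).

\end{document}
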